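# Mixed Nash Equilibria and Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a graphical game the players are the vertices of a graph, and each payoff depends only on a closed neighborhood. For two actions per player, Elkind, Goldberg, and Goldberg showed in 2006 that a mixed Nash equilibrium can be found in polynomial time on paths and cycles, and that the problem is PPAD-complete for a sufficiently large constant pathwidth. They left open the pathwidth at which hardness begins.

We show that it begins at two. On graphs of pathwidth 1, an exact rational equilibrium of a two-action game can be computed in polynomial time, whatever the maximum degree. On graphs of pathwidth 2 the problem is PPAD-complete, even if the graph is outerplanar and has maximum degree 3. The reduction uses a gadget resembling Lampis's propagator, a single balanced vertex that transmits many bits through exponentially increasing weights, and combines it with a reversible computation on two real numbers.

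The same construction gives hardness at pathwidth 1 with three actions, which completes the classification of graphical games by pathwidth and number of actions. It also gives hardness for two-action polymatrix games of pathwidth 3 and treewidth 2.

## 1 Introduction

This paper is about computing mixed Nash equilibria in graphical games [KLS01] whose graph is close to a path. An equilibrium always exists, but finding one is PPAD-complete already for two actions per player and maximum degree 3 [DGP09]. Small width helps if a coarse approximation is enough. When the degree, the width, and the number of actions are bounded, dynamic programming over discretized strategies finds an $\varepsilon$-equilibrium in time polynomial in $1/\varepsilon$ [KLS01, DP06].

For exact equilibria, or for exponentially small $\varepsilon$, the picture is less clear. Elkind, Goldberg, and Goldberg [EGG06] solved two-action games on paths and cycles in polynomial time. They also proved PPAD-completeness for constant pathwidth (at most four, see [DFS20]), and they left the case of pathwidth 1 unresolved. Goldberg's survey [Gol11] lists as an open question the precise pathwidth needed for PPAD-completeness. We answer this question.

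**Our results.**

- For two actions and pathwidth 1, an exact rational equilibrium can be found in polynomial time (Theorem 3). The degree may be unbounded, and polymatrix games may be given in their succinct form.

- For two actions and pathwidth 2, the problem is PPAD-complete, even on outerplanar graphs of maximum degree 3 (Theorem 4). Every graph of maximum degree 2 is easy by [EGG06], so the degree bound is also optimal.

- Small changes to the reduction give hardness for two-action polymatrix games of pathwidth 3 and treewidth 2 (Theorem 10), and for three-action graphical games of pathwidth 1 (Theorem 11). Thus, for graphical games, pathwidth 1 with two actions is the only nontrivial tractable combination of the two parameters, unless PPAD is easy (Corollary 12).

Part of the reduction resembles an idea that Lampis [Lam26] used for Min Stable Cut. There, a *propagator* is a vertex joined to two groups of vertices by edges of weights $1,2,4,\dots$. If its neighborhood is balanced, then each group determines the other. One vertex of a separator therefore does the work of many, and a wide computation fits into a graph of small pathwidth.

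In a mixed equilibrium, balance means indifference, and the exponentially weighted sum of bits can be a single probability. Our propagators use indifference to pass such a sum, in our case half of the tape of a machine, from one player to the next.

The main difficulty is that pathwidth 2 lets only two such numbers travel side by side. The point of the two-dimensional Brouwer instance we reduce from already occupies both. The standard way to cope with rounding errors evaluates a circuit at several nearby points, and this seems to require a spare copy of the point. We avoid the copy by computing in place, using only homeomorphisms of the plane. Each evaluation can then be undone, even when it has produced nonsense. The results travel back along the same edges in the opposite direction.

The algorithm is a discrete version of the shooting method for boundary value problems. It does not compute the set of partial equilibria of a subgraph. It uses a sign that can be evaluated in one pass and that can change only near a partial equilibrium, and it follows a sign change by repeated binary search.

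**Related work.** Littman, Kearns, and Singh [LKS01] proposed a polynomial-time algorithm for two-action games on trees. It was shown to be incorrect in [EGG06], where it is also proved that two-pass algorithms of this kind need exponential time on trees of pathwidth 2. A passing remark in [LL26] credits [EGG06] with PPAD-hardness at pathwidth 2. However, the pathwidth-2 result of that paper is the lower bound just mentioned; compare [Gol11, DFS20].

The closest work to ours is by Deligkas, Fearnley, and Savani [DFS20]. Building on Mehta [Meh18], they prove PPAD-hardness for polymatrix games on caterpillars with twenty actions and on paths with four hundred. They too pack bits into probabilities and pass them along a path, but they use a larger constant number of registers and do not compute reversibly. Approximation schemes for trees appear in [BLP15, OI17]. Pure equilibria in games of bounded width are studied in [DP06, LL26].

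Several of our ingredients are standard. Copying a value through an indifferent player, and averaging over nearby samples, come from [DGP09]. Storing a tape as a point of the plane and moving the head by the baker's map is due to Moore [Moo91]. Undoing a computation to recover its input is due to Bennett [Ben73].

## 2 Definitions – Preliminaries

A *graphical game* consists of a graph and, for each vertex, a table of rational payoffs indexed by the actions of its closed neighborhood. A *polymatrix game* is the special case in which each payoff is a sum of one term per incident edge; it is given by these terms. Payoffs are normalized to $[0,1]$ unless we say otherwise.

A profile of mixed strategies is an *$\varepsilon$-equilibrium* if no player can gain more than $\varepsilon$ by deviating. In the problem Nash we are given a game and a rational $\varepsilon>0$ in binary, and we must find an $\varepsilon$-equilibrium. This problem is in PPAD [DFP06, DGP09]. So is the problem of finding an exact equilibrium of a polymatrix game [EY10].

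For a player $v$ with actions $\{0,1\}$, we write $q(v)$ for the probability of action 1. Her *advantage* $D_v$ is the expected payoff of action 1 minus that of action 0. It is a multilinear function of her neighbors' probabilities. Conversely, every multilinear function is the advantage of some payoff table, up to normalization. We will often use the following fact:

$(\ast)$ In an $\varepsilon$-equilibrium, a player with $|D_v|\ge\gamma$ plays her worse action with probability at most $\varepsilon/\gamma$.

A profile is *$\varepsilon$-well-supported* if, for all $v$, $D_v>\varepsilon$ implies $q(v)=1$ and $D_v<-\varepsilon$ implies $q(v)=0$.

For pathwidth and treewidth see [CFK+15]. A graph has pathwidth at most 1 exactly when each component is a *caterpillar*, that is, a path (the *spine*) with leaves attached.

We reduce from the following problem, which is PPAD-complete by Chen and Deng [CD09]; we use the formulation in [DFS20]. In Discrete Brouwer we are given a circuit computing a coloring $C:\{0,\dots,M-1\}^2\to\{1,2,3\}$, where $M\geq 2$ is a power of two, such that:

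- $C(0,b)=1$ for all $b$;
- $C(a,0)=2$ for all $a>0$;
- $C(a,M-1)=C(M-1,a)=3$ for all $a>0$.

We must find a unit square of the grid whose corners carry all three colors.

## 3 Pathwidth One

Our algorithm has two steps. The first finds a well-supported profile in time polynomial in $\log(1/\varepsilon)$. The second turns a sufficiently accurate profile into an exact equilibrium, and works on any forest.

**Lemma 1.** *Given a two-action graphical or polymatrix game on a caterpillar and a rational $\varepsilon>0$, we can find an $\varepsilon$-well-supported profile in time polynomial in the size of the game and the bit length of $\varepsilon$.*

*Proof.* Let $v_1,\dots,v_n$ be the spine and $\Delta$ the maximum degree. For a real $t$, let $\bar t$ be the nearest point of $[0,1]$.

*A system of equations.* If a spine vertex plays action 1 with probability $p$, we let each leaf $\ell$ attached to it play action 1 with probability
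$$\overline{\tfrac12+D_\ell(p)/(2\varepsilon)}.$$
This satisfies the well-supported condition for $\ell$.

For $a,b,c\in[-1,2]$, let $D_i(a,b,c)$ be the advantage of $v_i$ when $q(v_{i-1})=\bar a$, $q(v_{i+1})=\bar c$, and the leaves of $v_i$ respond to $\bar b$ in this way. The argument $a$ is ignored for $i=1$, and $c$ is ignored for $i=n$. Put
$$E_i(a,b,c)=D_i(a,b,c)+2(\bar b-b).$$

It suffices to find $t_1,\dots,t_n$ with $|E_i(t_{i-1},t_i,t_{i+1})|\le\varepsilon$ for all $i$, and to set $q(v_i)=\bar t_i$. Indeed, $D_i>\varepsilon$ then forces $t_i>1$, and $D_i<-\varepsilon$ forces $t_i<0$.

Advantages lie in $[-1,1]$ and are multilinear. Hence:

1. $E_i$ is $\lambda$-Lipschitz in each argument, for $\lambda=2+2\Delta/\varepsilon$.
2. $E_i(a,-1,c)>0>E_i(a,2,c)$.
3. $E_i(a,b,\cdot)$ is monotone, because it is affine in $\bar c$. The direction may depend on $(a,b)$.

Let $h\le 1$ be the largest power of two with $3\lambda h\le\varepsilon$. From now on all arguments are multiples of $h$ in $[-1,2]$. Two pairs are *adjacent* if they differ by $h$ in one coordinate and agree in the other.

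*The sign.* Let $s_i(a,b,c)$ be $+1$ if $E_i(a,b,c)\ge0$, and $-1$ otherwise. By property 3, it changes at most once as $c$ increases. Let $\rho_i(a,b)$ be the least $c$ with $s_i(a,b,c)=s_i(a,b,2)$. Define
$$\chi_n(a,b)=s_n(a,b,2),\qquad \chi_i(a,b)=s_i(a,b,2)\cdot\chi_{i+1}\bigl(b,\rho_i(a,b)\bigr)\quad(i<n).$$
Evaluating $\chi_i$ takes at most $n$ binary searches.

If $b\in\{-1,2\}$, then $\rho_i(a,b)=-1$ by property 2. Downward induction on $i$ therefore gives
$$\chi_i(a,-1)=+1,\qquad \chi_i(a,2)=-1\qquad\text{for all } a. \tag{1}$$

*Following a sign change.* We construct, for $i=1,\dots,n$, adjacent pairs $z_i,z_i'$ with $\chi_i(z_i)\ne\chi_i(z_i')$. For $i=1$, fix the first coordinate and use (1) and binary search.

Suppose we have $z=(a,b)$ and $z'=(a',b')$ for some $i<n$. Write $c=\rho_i(z)$ and $c'=\rho_i(z')$, and assume by symmetry that $c\le c'$. Call $t$ *admissible* if
$$|E_i(z,t)|\le2\lambda h\quad\text{and}\quad|E_i(z',t)|\le2\lambda h.$$
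By property 1, $t$ is admissible whenever $s_i(z,t)\ne s_i(z',t)$. Also, $c$ is admissible if $c>-1$, since $s_i(z,\cdot)$ then changes between $c-h$ and $c$. The same holds for $c'$. There are two cases.

- Suppose $s_i(z,2)=s_i(z',2)$. Then $\chi_{i+1}(b,c)\neq\chi_{i+1}(b',c')$, so $c'>-1$ by (1). For $c\le t<c'$ the signs $s_i(z,t)$ and $s_i(z',t)$ differ. Hence all of $[c,c']$ is admissible. We run a binary search along the grid path from $(b,c)$ to $(b,c')$ and on to $(b',c')$.

- Suppose $s_i(z,2)\ne s_i(z',2)$. Then $\chi_{i+1}(b,c)=\chi_{i+1}(b',c')$, and the signs $s_i(z,t)$ and $s_i(z',t)$ differ for all $t<c$ and all $t\ge c'$. If the common value of $\chi_{i+1}$ is $-1$, then $c>-1$ by (1), and we search between $(b,-1)$ and $(b,c)$. Otherwise we search between $(b',c')$ and $(b',2)$.

In each case $\chi_{i+1}$ differs at the two ends of the search. We obtain adjacent pairs $z_{i+1},z_{i+1}'$ on which it differs. Their first coordinates lie in $\{b,b'\}$ and their second coordinates are admissible.

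Finally, let $t_i$ be the second coordinate of $z_i$. For $i>1$, the first coordinate of $z_i$ is within $h$ of $t_{i-1}$. For $i<n$, the value $t_{i+1}$ is admissible. For $i=n$, the function $E_n$ changes sign between $z_n$ and $z_n'$. So $|E_i(t_{i-1},t_i,t_{i+1})|\le3\lambda h\le\varepsilon$ for every $i$. The algorithm evaluates the functions $E_i$ a total of $O(n^2\log^2(3/h))$ times. ∎

**Lemma 2.** *Given a two-action graphical or polymatrix game on a forest, we can compute in polynomial time a rational $\varepsilon>0$ such that any $\varepsilon$-well-supported profile can be converted in polynomial time into an exact rational equilibrium.*

*Proof.* Let $n$ be the number of players. For each player $v$, introduce a slack variable $s_v$ and consider the equation $D_v+s_v=0$. Clear denominators to obtain $F_v=0$, where $F_v$ is multilinear with integer coefficients. Let $H_v$ be the sum of the absolute values of these coefficients, and put
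$$Q=\prod_vH_v,\qquad \varepsilon=(2nQ^2)^{-(n+2)}.$$

Given an $\varepsilon$-well-supported profile, we restrict each variable $x$ to an interval $J_x$ as follows.

| Given profile | Range of $q(v)$ | Range of $s_v$ |
|---|---|---|
| $v$ plays 0 | $\{0\}$ | $[0,1]$ |
| $v$ plays 1 | $\{1\}$ | $[-1,0]$ |
| $v$ mixes | $[0,1]$ | $\{0\}$ |

Every solution of the restricted system is an exact equilibrium. With suitable slacks, the given profile yields values $\hat x\in J_x$ at which $|F_v|\le Q\varepsilon$ for all $v$.

The incidence graph between variables and equations is a forest: it consists of two copies of the game graph, with the slacks attached as leaves. Root each component that contains an equation at an equation. A variable that occurs in no equation can take any value in its range.

*Bottom-up pass.* For each variable $x$, we compute a nonempty interval $S_x\subseteq J_x$ with three properties:

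- every value in $S_x$ extends to a solution of the equations below $x$;
- the endpoints of $S_x$ have denominators at most $Q_x$, the product of $H_v$ over the equations below $x$;
- $\hat x$ is within $Q\varepsilon(2nQ^2)^k$ of $S_x$, where $k$ is the largest number of equations on a downward path from $x$.

At a leaf we take $S_x=J_x$.

Consider an equation $F_v$ with parent $x$. Suppose each child $y$ has $\hat y$ within $\delta\ge Q\varepsilon$ of $S_y$. The equation has at most $n$ variables, and its partial derivatives are bounded by $Q$. So at $x=\hat x$, some point of the box $\prod_yS_y$ has $|F_v|\le2nQ\delta$.

A multilinear function attains its extrema over a box at corners. Choose a minimizing and a maximizing corner for $x=\hat x$. We find them by enumeration for a payoff table, and coordinate by coordinate for a polymatrix game. Substituting these corners gives two affine functions of $x$ with
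$$\varphi^-(\hat x)\le 2nQ\delta,\qquad \varphi^+(\hat x)\ge-2nQ\delta.$$
Let $S_x$ consist of the points of $J_x$ that satisfy $\varphi^-(x)\le0\le\varphi^+(x)$ for every child equation of $x$. The extension property follows from the intermediate value theorem.

The coefficients of $\varphi^\pm$ are multiples of $1/d$ for some integer $d\le\prod_yQ_y$, and they are at most $H_v$ in absolute value. So a nonzero coefficient is at least $1/Q$ in absolute value, and a root has denominator at most $H_vd\le Q_x$.

Put $\delta'=2nQ^2\delta$. Our choice of $\varepsilon$ ensures that $\delta'\le1/(4Q^3)$ throughout. If one of the inequalities has a constant function, it holds exactly, since it fails by at most $\delta'/Q<1/Q$. Otherwise it defines a half-line within distance $\delta'$ of $\hat x$.

Distinct rationals with denominators at most $Q$ differ by at least $1/Q^2>2\delta'$. Hence these half-lines and $J_x$ intersect pairwise. It follows that $S_x$ is nonempty and within $\delta'$ of $\hat x$.

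At a root equation, $\varphi^-$ and $\varphi^+$ are constants, and the same argument gives $\varphi^-\le0\le\varphi^+$.

*Top-down pass.* Once the parent of an equation has a value in its interval, walk from the minimizing corner to the maximizing corner, changing one coordinate at a time. On some edge of this walk $F_v$ vanishes, and we find the point by solving a linear equation.

All children but one receive an endpoint of their interval. The denominator of the remaining child is at most $H_v$ times the product of the denominators of the parent and the siblings. Along a downward path these factors come from distinct equations and disjoint subtrees, so all denominators are at most $Q^2$. ∎

**Theorem 3.** *An exact rational Nash equilibrium of a two-action graphical or polymatrix game of pathwidth at most 1 can be computed in polynomial time.*

*Proof.* On each component, run the algorithm of Lemma 1 with the $\varepsilon$ of Lemma 2, and then apply Lemma 2. ∎

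## 4 Pathwidth Two

We state the result first. We then develop the two tools that the reduction needs, describe the game, and prove correctness in three lemmas.

**Theorem 4.** *Nash is PPAD-complete for two-action graphical games on outerplanar graphs of pathwidth 2 and maximum degree 3.*

The graph will consist of two parallel paths, called *lanes*, with some rungs and leaves. Two players in the middle choose a point of the plane. The point is sent outward in both directions, one coordinate per lane. On the left we test whether twelve nearby points have color 1, and on the right whether they have color 2. The answers are summed on their way back, and the middle players can settle only where each of the three colors is present.

### 4.1 Computing with Two Numbers

A *program* acts on $(x_1,x_2)\in\mathbb R^2$ by a sequence of steps of two kinds.

- An *affine step* sets $x_a\leftarrow\alpha x_a+\beta x_{3-a}+\gamma$, with $a\in\{1,2\}$, rational coefficients, and $\alpha\ne0$.
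- A *kink* sets $x_2\leftarrow x_2+\theta\max(x_2,0)$, with $\theta\in\{1,-\frac12\}$.

The inverse of an affine step is an affine step, and the two kinks are inverse to each other. So every program has an inverse program of the same length, valid on the whole plane.

Call a point *safe* if each coordinate is at distance at least $1/48$ from every integer.

**Lemma 5.** *Let $N$ be a power of two. Given a Boolean circuit for $g:\{0,\dots,N-1\}^2\to\{0,1\}$, we can construct in polynomial time a program and a rational $\mu\in(0,1)$ with the following property. On every safe input $u\in[0,N)^2$, the program ends with $x_1\ge\frac12+\mu$ if $g(\lfloor u\rfloor)=1$, and with $x_1\le\frac12-\mu$ otherwise.*

*Proof.* We first obtain shears. The six steps
$$x_2\leftarrow x_2-\kappa,\quad \text{kink with }\theta=1,\quad x_1\leftarrow x_1+\beta x_2,$$
$$\text{kink with }\theta=-\tfrac12,\quad x_1\leftarrow x_1-\beta x_2,\quad x_2\leftarrow x_2+\kappa$$
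add $\beta\max(x_2-\kappa,0)$ to $x_1$ and restore $x_2$. The three steps $x_1\leftarrow x_1+x_2$, $x_2\leftarrow x_1-x_2$, $x_1\leftarrow x_1-x_2$ exchange the coordinates. We can therefore add to either coordinate any continuous piecewise linear function of the other, using a number of steps linear in the number of pieces.

For a binary string $\sigma$ and $\phi\in(0,1)$, let
$$\langle\sigma,\phi\rangle=\frac{\operatorname{int}(\sigma)+\phi}{2^{|\sigma|}},$$
where the first symbol of $\sigma$ is the most significant. For a bit $b$ we have $\langle b\sigma,\phi\rangle=(b+\langle\sigma,\phi\rangle)/2$.

The program first divides both coordinates by $N$. The state is then $(\langle\sigma,\phi_1\rangle,\langle\tau,\phi_2\rangle)$, where $\sigma,\tau$ are the $(\log_2N)$-bit expansions of $\lfloor u_1\rfloor,\lfloor u_2\rfloor$ and $\phi_1,\phi_2\in[\frac1{48},\frac{47}{48}]$. We keep the state in this form and never change $\phi_1,\phi_2$.

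The strings will have length at most $m=2\log_2N+|g|+3$, where $|g|$ is the number of gates. Set $\mu=2^{-m}/48$. Then $\langle\sigma,\phi_1\rangle$ is at distance at least $\mu$ from every multiple of $2^{-|\sigma|}$, and likewise for $\tau$.

Below we use step functions with at most eight values. Each is replaced by the continuous function that interpolates linearly within distance $\mu$ of its jumps. On a safe input, this replacement changes nothing. We implement three operations.

1. *Insert*, $(\sigma,\tau)\mapsto(0\sigma,\tau)$. Halve $x_1$.

2. *Move*, $(b\sigma,\tau)\mapsto(\sigma,b\tau)$. Add $\lfloor2x_1\rfloor$ to $x_2$, then subtract $\lfloor x_2\rfloor/2$ from $x_1$. Both floors equal $b$. Then double $x_1$ and halve $x_2$. The opposite move is symmetric.

3. *Permute* the first three bits of $\sigma$, where $|\sigma|\geq3$, by a permutation $\pi$ of $\{0,\dots,7\}$. Add $\lfloor8x_1\rfloor$ to $x_2$. Add $(\pi(\lfloor x_2\rfloor)-\lfloor x_2\rfloor)/8$ to $x_1$. Subtract $\pi^{-1}(\lfloor8x_1\rfloor)$ from $x_2$.

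View the reversal of $\tau$ followed by $\sigma$ as a tape. We can insert zero cells and apply any permutation of $\{0,1\}^3$ to any three consecutive cells. In particular, after inserting three zeros, we can swap any two adjacent cells.

For each gate $G$, which we may assume has fan-in two, we insert a zero cell, bring the two inputs next to it by swaps, and apply
$$(a,b,c)\mapsto(a,b,c\oplus G(a,b)).$$
Finally, we move until the output bit is the first symbol of $\sigma$. The sequence of operations has polynomial length and does not depend on $u$. ∎

### 4.2 Propagators

Write $\operatorname{val}(v)=8q(v)-2\in[-2,6]$. A *propagator* is a pair of adjacent players $w,z$ with
$$D_w=t-\operatorname{val}(z),\qquad D_z=\operatorname{val}(w)-t',$$
where $t$ and $t'$ depend on the other neighbors of $w$ and of $z$, respectively. It transmits $t$ in one direction and $t'$ in the other.

Until the end of the reduction, action 0 always pays 0 and payoffs are not normalized.

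**Lemma 6.** *If $t,t'\in[-1,1]$ in an $\varepsilon$-equilibrium, then $|\operatorname{val}(z)-t|+|\operatorname{val}(w)-t'|\le16\varepsilon$.*

*Proof.* Player $w$ can deviate to the value $t'+\operatorname{sgn}D_w\in[-2,2]$. This gains $(|D_w|-D_wD_z)/8$. Player $z$ can deviate to the value $t+\operatorname{sgn}D_z$. This gains $(|D_z|+D_wD_z)/8$. Each gain is at most $\varepsilon$, and adding the two inequalities proves the claim. ∎

### 4.3 The Reduction

Let $C$ be an instance of Discrete Brouwer of side $M$. Put $N=4M$ and extend $C$ to $\{0,\dots,N-1\}^2$ by
$$C(a,b)=C(\min(a,M-1),\min(b,M-1)).$$
For $j\in\{1,2\}$, color $j$ does not occur at points whose $j$-th coordinate is at least $M-1$. So every trichromatic square of the extended grid lies in the original one.

Given $(p_1,p_2)\in[0,1]^2$, let $u=(N-1)(p_1,p_2)$. The *samples* are the points $u+\frac k{12}(1,1)$ for $k=0,\dots,11$. The color of a sample is the color of its coordinatewise floor, which is a corner of the unit square at $\lfloor u\rfloor$. In each coordinate, at most one sample is closer than $1/48$ to an integer. Hence at least ten samples are safe.

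For $j\in\{1,2\}$ we build a program $\Pi_j$ with input $(p_j,p_{3-j})$. For each $k$ in turn, it does the following:

1. It applies $x_a\leftarrow(N-1)x_a+k/12$ to both coordinates.
2. It runs the program of Lemma 5 for the predicate "the color is $j$", with the coordinates in the order $j,3-j$.
3. It performs an identity step, marked as a *reading step*.
4. It runs the inverse of items 1 and 2.

After item 4 the state is again $(p_j,p_{3-j})$, whether or not the sample was safe.

Insert an unmarked identity step before every step, and pad both programs to a common length $L$. Let $\mu$ be the smaller of the two margins from Lemma 5. Let $\Gamma\ge2$ be an integer bounding all coefficients in absolute value, and set
$$\Lambda=13\Gamma,\qquad \varepsilon=\frac{\mu}{10^5NL\Lambda^{2L}}.$$

The game has two *root* players $r_1,r_2$, and we write $p_j=q(r_j)$. For each $j$ it has a *leg* that simulates $\Pi_j$. We omit the index $j$ from the players of a leg, and write $S_i$ for the map performed by step $i$.

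1. **Lanes.** For $i\in[L]$ and $a\in\{1,2\}$, create players $w_i^a,z_i^a$ and the path $z_{i-1}^a,w_i^a,z_i^a$. Here $z_0^1=r_j$ and $z_0^2=r_{3-j}$. Define
$$X_i^a=\Lambda^i\operatorname{val}(z_i^a),\qquad Y_i^a=\Lambda^{L+1-i}\operatorname{val}(w_i^a),$$
together with $X_0=(p_j,p_{3-j})$ and $Y_{L+1}=(0,0)$.

2. **Propagators.** The advantage of $w_i^a$ is $(T_i^a-X_i^a)/\Lambda^i$. The advantage of $z_i^a$ is $(Y_i^a-U_i^a)/\Lambda^{L+1-i}$. Unless stated otherwise below, the targets are
$$T_i=S_i(X_{i-1}),\qquad U_i=(Y_{i+1}^1,0).$$

3. **Rungs.** If step $i$ is an affine step on $x_a$ with $\beta\ne0$, add the edge $z_{i-1}^{3-a}w_i^a$.

4. **Kinks.** If step $i$ is a kink with parameter $\theta$, attach a leaf $e_i$ to $z_i^2$ with advantage $X_i^2$. Attach a leaf $c_i$ to $w_i^2$ with advantage $Y_i^2-\frac12$. Set
$$T_i^2=(1+\theta q(c_i))X_{i-1}^2,\qquad U_i^2=q(e_i).$$

5. **Readers.** If step $i$ is a reading step, attach a leaf $o_i$ to $z_i^1$ with advantage $X_i^1-\frac12$. Set $U_i^1=Y_{i+1}^1+q(o_i)/12$.

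6. **Roots.** Let $y_j$ be the value $Y_1^1$ of leg $j$. The advantage of $r_j$ is $y_j-\frac13$.

Every advantage is multilinear in the probabilities of the player's neighbors. All numbers have polynomial bit length.

**Lemma 7.** *Fix an $\varepsilon$-equilibrium and a leg $j$. Let $x^{(i)}$ be the state of $\Pi_j$ after $i$ steps on input $X_0$. Then $\|X_i-x^{(i)}\|_\infty\le\mu/2$ for all $i$, and*
$$\Bigl|y_j-\tfrac1{12}\sum_i q(o_i)\Bigr|\le\tfrac1{200},$$
*where the sum is over the reading steps.*

*Proof.* In every profile, $|X_{i-1}^a|\le6\Lambda^{i-1}$ and $|Y_{i+1}^a|\le6\Lambda^{L-i}$. Hence $|T_i^a|\le\Lambda^i$ and $|U_i^a|\le\Lambda^{L+1-i}$. This is the purpose of the exponentially increasing scales: Lemma 6 applies to each propagator, whatever the other players do. With $\delta=16\varepsilon\Lambda^L\le\frac18$, we get
$$|X_i^a-T_i^a|\le\delta,\qquad |Y_i^a-U_i^a|\le\delta. \tag{2}$$
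Summing the second inequality along lane 1 gives the claim about $y_j$, since $L\delta\le1/200$.

We next show that $\|T_i-S_i(X_{i-1})\|_\infty\le4\delta$. Only kinks need an argument. Write $X=X_{i-1}^2$, and let $b=1$ if $X>0$ and $b=0$ otherwise. The error in question is $|\theta|\cdot|q(c_i)-b|\cdot|X|$. If $|X|<4\delta$, this is less than $4\delta$.

Suppose $|X|\ge4\delta$. Since $1+\theta q(c_i)\ge\frac12$, inequality (2) shows that $X_i^2$ has the sign of $X$ and absolute value at least $\delta$. By $(\ast)$, $|q(e_i)-b|\le\varepsilon/\delta\le\frac1{16}$. By (2), $|Y_i^2-b|\le\frac14$. By $(\ast)$ again, $|q(c_i)-b|\le4\varepsilon$. The error is therefore at most $24\varepsilon\Lambda^{i-1}\le\delta$.

Thus $\|X_i-S_i(X_{i-1})\|_\infty\le5\delta$ for all $i$. Each $S_i$ is $\Lambda$-Lipschitz in the maximum norm, so
$$\|X_i-x^{(i)}\|_\infty\le5\delta L\Lambda^L\le\mu/2.$$
∎

**Lemma 8.** *In every $\varepsilon$-equilibrium, the unit square at $\lfloor u\rfloor$ is trichromatic.*

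*Proof.* Let $f_c$ be the number of safe samples of color $c$, divided by 12. Then $f_1+f_2+f_3\ge\frac56$.

Consider a safe sample. By Lemmas 5 and 7, its reader in leg $j$ has advantage at least $\mu/2$ if the color is $j$, and at most $-\mu/2$ otherwise. By $(\ast)$, the reader errs with probability at most $2\varepsilon/\mu\le1/200$. The unsafe samples contribute between $0$ and $\frac16$ to the sum in Lemma 7. Hence
$$f_j-\tfrac1{100}\le y_j\le f_j+\tfrac16+\tfrac1{100}\qquad(j=1,2).$$

The equilibrium conditions of the roots give two implications.

(a) If $u_j\ge\frac1{12}$, then $f_j>0$. Indeed, $p_j\ge1/(12N)$, and moving this probability to action 0 gains at most $\varepsilon$. So $y_j\ge\frac13-12N\varepsilon\ge\frac13-\frac1{100}$, which is impossible if $f_j=0$.

(b) If $p_1,p_2\le\frac13$, then $f_1,f_2\le\frac13+\frac1{50}$. Indeed, each root plays action 0 with probability at least $\frac13$, so $y_j\le\frac13+3\varepsilon$.

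If $p_j>\frac13$, then $u_j>M$. No sample then has color $j$, contradicting (a). So (b) applies, and
$$f_3\ge\tfrac56-\tfrac23-\tfrac1{25}>0.$$

If $u_1<\frac1{12}$, every sample has color 1, contradicting $f_3>0$. If $u_2<\frac1{12}$, every sample has color 1 or 2, again a contradiction. By (a), $f_1$ and $f_2$ are therefore positive as well. ∎

**Lemma 9.** *The graph of the game is outerplanar, has maximum degree 3, and has pathwidth at most 2.*

*Proof.* The lanes of the two legs join at the roots into two disjoint paths. Draw these paths in parallel. The rungs do not cross, and the leaves can be drawn outside, so the graph is outerplanar.

Besides its neighbors on the lane, $w_i^a$ has at most one rung or leaf. The vertex $z_i^a$ may have a leaf from step $i$ or a rung from step $i+1$. It cannot have both, because one of these two steps is an unmarked identity. So the maximum degree is 3.

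For the pathwidth, we sweep a leg starting from the bag $\{r_1,r_2\}$. At step $i$ we advance one lane $a$ and then the other. If there is a rung, we choose $a$ so that the rung is incident on $w_i^a$. With $v=z_{i-1}^{3-a}$, we advance lane $a$ through the bags
$$\{v,z_{i-1}^a,w_i^a\},\quad\{v,w_i^a,\ell\},\quad\{v,w_i^a,z_i^a\},\quad\{v,z_i^a,\ell'\},$$
where $\ell$ and $\ell'$ are the leaves of $w_i^a$ and $z_i^a$, if present. The first bag covers the rung. We then advance the other lane in the same way, with $v=z_i^a$.

Reversing the sequence for one leg and appending the sequence for the other gives a path decomposition of width 2. ∎

*Proof of Theorem 4.* The game is constructed in polynomial time. Shift and rescale the payoffs into $[0,1]$, and rescale $\varepsilon$ by the same factor. By Lemma 8, every solution yields a trichromatic square, which lies in the original grid. Lemma 9 gives the required structure. ∎

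## 5 Polymatrix Games and Three Actions

The only product of two probabilities in our game occurs in the kinks. It can be removed at the cost of one unit of pathwidth.

**Theorem 10.** *Finding an exact equilibrium of a two-action polymatrix game is PPAD-complete on outerplanar graphs (hence treewidth at most 2) of pathwidth at most 3 and maximum degree 3. The same holds for Nash.*

*Proof.* At each kink, delete $c_i$ and $e_i$, and set $U_i^2=0$. Add two players $w',z'$ on a new path $z_{i-1}^2,w',z',w_i^2$. Put $\xi=X_{i-1}^2/(8\Lambda^{i-1})\in[-\frac14,\frac34]$, and define
$$D_{w'}=\xi-q(z'),\qquad D_{z'}=q(w')-\tfrac12,\qquad T_i^2=X_{i-1}^2+8\theta\Lambda^{i-1}q(z').$$
All advantages are now affine, so this is a polymatrix game. We still have $|T_i^2|\le\Lambda^i$.

We claim that $|q(z')-\max(\xi,0)|\le4\varepsilon$. If $q(z')>\max(\xi,0)+4\varepsilon$, then $(\ast)$ gives first $q(w')\le\frac14$ and then $q(z')\le4\varepsilon$, a contradiction. If $q(z')<\max(\xi,0)-4\varepsilon$, then $(\ast)$ gives first $q(w')\ge\frac34$ and then $q(z')\ge1-4\varepsilon>\xi$, again a contradiction.

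The error in $T_i^2$ is therefore at most $32\varepsilon\Lambda^{i-1}\le\delta$, and Lemmas 7 and 8 hold as before. They apply in particular to exact equilibria.

The new path runs parallel to an edge of the outer face, so the graph remains outerplanar. The identity step before each kink keeps the degree at most 3. In the sweep of Lemma 9, we begin the advance of lane 2 with the bags $\{v,z_{i-1}^2,w',z'\}$ and $\{v,z_{i-1}^2,z',w_i^2\}$. This gives width 3. ∎

Alternatively, we can lower the pathwidth by merging the two lanes.

**Theorem 11.** *Nash is PPAD-complete for graphical games with at most three actions per player on caterpillars of maximum degree 3.*

*Proof.* In the game of Theorem 4, replace each of the pairs $(w_i^1,w_i^2)$, $(z_i^1,z_i^2)$, and $(r_1,r_2)$ by one player with actions $\{0,1,2\}$. Action 0 pays 0. The probability of action $a\in\{1,2\}$ replaces $q$ of the $a$-th old player, and its payoff is her old advantage.

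No advantage multiplies the probabilities of two merged players, so this is a graphical game. Its graph is a path with at most one leaf at each vertex.

The values of a merged player form a vector, and every vector in $[-2,2]^2$ is feasible, since it corresponds to two probabilities of at most $\frac12$. The proof of Lemma 6 thus applies with coordinatewise signs, $\ell_1$-norms, and the inner product $\langle D_w,D_z\rangle$. Lemma 7 follows unchanged.

In Lemma 8, implication (a) moves probability from action $j$ to action 0. Implication (b) uses only that action 0 has probability at least $\frac13$ when $p_1,p_2\le\frac13$. Both remain valid for the merged root. ∎

**Corollary 12.** *Fix integers $p\ge1$ and $k\ge2$. For graphical games of pathwidth at most $p$ with at most $k$ actions per player, Nash is solvable in polynomial time if $(p,k)=(1,2)$, and is PPAD-complete otherwise.*

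*Proof.* Combine Theorems 3, 4, and 11. ∎

## 6 Conclusions

For two-action graphical games, PPAD-hardness begins exactly at pathwidth 2. For two-action polymatrix games, our results place the threshold at 2 or 3, and we do not determine which. Deciding this would require either a kink that uses no multiplication and no third lane, or an algorithm that exploits the absence of one.

Our results also do not cover two-action games on trees of pathwidth greater than 1. By Lemma 2, an algorithm for such trees would only need to reach exponentially small error in polynomial time.
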